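\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\weight}{\mathsf{weight}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\meet}{\mathsf{meet}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\past}{{\downarrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wtg}{\textsc{wtg}}

\title{A Short Proof of Decidability for Two-Clock\\ Almost Non-Zeno Weighted Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Value Problem asks whether the value of a weighted timed game is at most a given rational threshold. Vialard proved it decidable for two-clock almost non-Zeno games with non-negative weights. We give a short, self-contained proof of this theorem. The proof works with the set of configurations that are winning for a given budget, and it leaves the game unchanged: nothing is unfolded, no guard is relaxed, and no reset is inserted. The same argument decides whether some strategy meets the threshold.
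\end{abstract}

\section{Introduction}

A \emph{timed automaton}~\cite{AD94} is a finite automaton whose transitions test and reset real-valued clocks. In a \emph{weighted timed game} (\wtg), its locations are shared between two players, and both waiting and firing transitions have a cost. Player $\Min$ wants to reach a goal cheaply, and Player $\Max$ opposes her. The \emph{value} is the infimum of the costs that $\Min$ can guarantee. Given a threshold $c$, the \emph{Value Problem} asks whether the value is at most $c$, and the \emph{Existence Problem} asks whether a single strategy guarantees cost at most $c$. The answers can differ when the infimum is not attained.

The status of the Value Problem depends on the number of clocks. With one clock it is decidable, for non-negative weights~\cite{BLMR06} and for arbitrary ones~\cite{MPR25}. It is undecidable with three clocks~\cite{BJM15}, and already with two clocks and non-negative weights~\cite{GOV26}.

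It also depends on the cost of cycles. For non-negative weights, the problem is decidable with any number of clocks if the cost of every region cycle is bounded away from zero~\cite{BCFL04}. \emph{Almost non-Zeno} games also allow cycles of cost exactly zero. Bouyer, Jaziri and Markey~\cite{BJM15} showed that their value can be approximated, although the Value Problem remains undecidable. Vialard~\cite{Via26} proved that two clocks restore decidability. The journal version of that work, by Guilmant, Ouaknine, Vialard and Wuttke~\cite{GOVW}, extends the result to almost divergent games with arbitrary weights and gives a triply exponential algorithm. We do not treat these two refinements.

\subsection*{Contributions}

We give a new proof of the main theorem of~\cite{Via26}.

\begin{theorem}\label{thm:main}
The Value Problem is decidable for turn-based, two-clock, almost non-Zeno weighted timed games with non-negative integer weights.
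\end{theorem}

The proof in~\cite{Via26} unfolds the region game into a tree of zero-weight \emph{kernels}. It normalises the kernels in four steps: clocks are confined to $[0,1)$, the region game is trimmed, strict guards are relaxed by means of an approximate bisimulation, and resets are added to the transitions. Value iteration then terminates because only finitely many continuous one-variable functions can occur.

We need none of these constructions. We call certain moves \emph{paid}, and a pigeonhole argument bounds their number in a run of bounded weight. The other moves leave $\Min$'s budget unchanged, so they can be studied one budget at a time. For a fixed budget we deal with subsets of the plane, and one induction shows that only boundedly many subsets occur. Continuity plays no role, so strict guards and unbounded clocks can stay. As a by-product, we also decide the Existence Problem. The only outside facts used are basic properties of regions and Fourier--Motzkin elimination.

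Several ideas come from earlier work. Treating the budget as a coordinate is due to Bouyer, Cassez, Fleury and Larsen~\cite{BCFL04}. Separating the zero-weight behaviour from a bounded number of costly steps is the principle of~\cite{BJM15}. From~\cite{Via26} we take the plan of trapping a monotone iteration in a finite family, and two insights. First, after a reset, the difference of the two clocks determines the valuation. Second, a player who passes control to the opponent at no cost and without a reset may as well wait first. They reappear as Cases~1 and~3 of Lemma~\ref{lem:invariant}.

\section{Definitions}

There are two \textbf{clocks}, $x$ and $y$, and a \textbf{valuation} is a point $\nu\in\R_{\ge0}^2$. We write $\nu+d$ for the result of adding $d\ge0$ to both clocks, and $\nu[X:=0]$ for the result of resetting the clocks in $X\subseteq\{x,y\}$. A \textbf{guard} is a conjunction of comparisons ($<,\le,=,\ge,>$) between a clock and a natural number. We identify it with the convex set of valuations that satisfy it.

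\begin{definition}
A \textbf{(turn-based) weighted timed game} consists of:
\begin{itemize}
\item a finite set $L=L_\Min\uplus L_\Max$ of \textbf{locations}, with \textbf{goals} $G\subseteq L_\Min$;
\item a finite set $T$ of \textbf{transitions} $\ell\xrightarrow{C,X}\ell'$, where $\ell\in L\setminus G$, $\ell'\in L$, $C$ is a guard and $X\subseteq\{x,y\}$;
\item a \textbf{weight function} $w:L\cup T\to\mathbb N$, which we take to be zero on goals.
\end{itemize}
\end{definition}

A \textbf{configuration} is a pair $(\ell,\nu)$ of a location and a valuation. In it, the owner of $\ell$ chooses a delay $d\ge0$ and a transition $t:\ell\xrightarrow{C,X}\ell'$ with $\nu+d\in C$. This \textbf{move} fires $t$ at $\nu+d$, leads to $(\ell',(\nu+d)[X:=0])$, and has weight $d\cdot w(\ell)+w(t)$. As in~\cite{Via26}, every non-goal configuration is assumed to have a move.

A \textbf{run} is a sequence of consecutive moves. Its weight is the sum of their weights if it is finite, and $+\infty$ otherwise. A \textbf{play} is a run that is infinite or ends in a goal. A \textbf{strategy} of $\Min$ selects a move after each finite run that ends in one of her non-goal locations. The \textbf{value} of a configuration is
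\[
\Val(\ell,\nu)=\inf_{\sigma}\ \sup\{\weight(\rho):\rho\text{ is a play from }(\ell,\nu)\text{ consistent with }\sigma\},
\]
where $\sigma$ ranges over the strategies of $\Min$. In the decision problems, the initial valuation and the threshold are rational.

Fix an integer $M\ge1$ that bounds the constants in the guards. A \textbf{box} is a product of two intervals from the list
\[
\{0\},\ (0,1),\ \{1\},\ \dots,\ (M-1,M),\ \{M\},\ (M,\infty).
\]
A box is \textbf{thin} if one of its factors is a singleton, and \textbf{open} otherwise. Every guard is a union of boxes, and a reset maps each box into a box. Any positive delay leaves a thin box.

The \textbf{regions} of~\cite{AD94} partition the boxes into finitely many convex sets, with the following properties.
\begin{itemize}
\item[(R1)] If $\nu$ lies in an open box, then $\nu+\varepsilon$ lies in the region of $\nu$ for all small $\varepsilon>0$.
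\item[(R2)] If $\nu$ and $\nu'$ lie in the same region, then every finite run from $(\ell,\nu)$ is matched by a run from $(\ell,\nu')$ that takes the same transitions and ends in the same region.
\end{itemize}

A subset of $\R^n$ is \textbf{semilinear} if it is a Boolean combination of finitely many linear inequalities with rational coefficients. By Fourier--Motzkin elimination~\cite[Section~12.2]{Sch86}, a set defined from semilinear sets by a first-order formula is effectively semilinear, and inclusion between semilinear sets is decidable. A subset of $L\times\R^n$ is semilinear if it is so at each location.

\section{Counting Paid Moves in Almost Non-Zeno Games}

A finite run \textbf{follows a region cycle} if its first and last configurations have the same location and the same region.

\begin{definition}[Almost non-Zeno \wtg]
A game is \textbf{almost non-Zeno} if, for some $\kappa>0$, no run that follows a region cycle has its weight in $(0,\kappa)$.
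\end{definition}

\begin{definition}[Free and paid moves]
A pair $(\ell,Q)$ of a location and a box is \textbf{hot} if $w(\ell)>0$ and $Q$ is open, and \textbf{cold} otherwise. The same words apply to the configurations $(\ell,\nu)$ with $\nu\in Q$. A move is \textbf{free} if it has weight $0$ and both its source and its target are cold. All other moves are \textbf{paid}.
\end{definition}

The point of this definition is that, in a cold configuration, waiting within the current box costs nothing. A paid move may have weight $0$, but paid moves are still scarce.

\begin{lemma}\label{lem:paid}
In an almost non-Zeno game, for every $B\in\R$ there is $K\in\mathbb N$ such that every run of weight at most $B$ has fewer than $K$ paid moves.
\end{lemma}

\begin{proof}
We first show that a run $\rho$ that follows a region cycle and contains a paid move has weight at least $\kappa$. Otherwise $\rho$ has weight $0$, so it visits a hot configuration. Its first and last configurations are both hot or both cold, so some move of $\rho$ starts in a hot configuration. That move has delay $0$. By (R1) we may give it a small positive delay, and by (R2) we may then continue along the same transitions. This gives a run $\rho'$ of positive weight, with the same start, transitions and final region as $\rho$.

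Let $d_i$ and $d_i'$ be the delays of $\rho$ and $\rho'$, and let $0<\lambda<1$. Valuations depend affinely on the delays, and guards and regions are convex. Hence the delays $(1-\lambda)d_i+\lambda d_i'$ also define a run that follows a region cycle. Its weight is $\lambda\cdot\weight(\rho')$, which lies in $(0,\kappa)$ for small $\lambda$. This is a contradiction.

Now let $r$ be the number of location--region pairs, and let $m>B/\kappa$ be a positive integer. If a run has more than $rm$ paid moves, then $m+1$ of them start in the same pair. They delimit $m$ consecutive subruns, each of which follows a region cycle and begins with a paid move. The run therefore has weight at least $m\kappa>B$, and we can take $K=rm+1$.
\end{proof}

\paragraph*{Budgets.}
A \textbf{position} $(\ell,\nu,b)$ is a configuration together with a \textbf{budget} $b\in\R$. Each move subtracts its weight from the budget, and a play is \textbf{won} if it reaches a goal with a non-negative budget. Let $W$ be the set of positions from which $\Min$ has a strategy all of whose plays are won. This set is upward closed in $b$, and
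\begin{equation}\label{eq:value}
\Val(\ell,\nu)=\inf\{b:(\ell,\nu,b)\in W\}.
\end{equation}
Let $W_k\subseteq W$ be the set of positions from which she has a strategy all of whose plays are won and have fewer than $k$ paid moves. In particular $W_0=\emptyset$.

We obtain $W_{k+1}$ from $W_k$ by the usual attractor iteration. Given a set $Y$ of positions, call a move \textbf{good} if it is free and leads into $Y$, or is paid and leads into $W_k$. Let $F_k(Y)$ consist of
\begin{itemize}
\item the goal positions with a non-negative budget,
\item the positions of $\Min$ that have a good move, and
\item the positions of $\Max$ whose moves are all good.
\end{itemize}
For a given $k$, put $Y_0=\emptyset$ and $Y_{n+1}=F_k(Y_n)$. Since $F_k$ is monotone, $Y_0\subseteq Y_1\subseteq\cdots$.

\begin{lemma}\label{lem:fix}
If $Y_{n+1}=Y_n$, then $Y_n=W_{k+1}$.
\end{lemma}

\begin{proof}
We have $Y_i\subseteq W_{k+1}$ by induction on $i$. Indeed, from a non-goal position of $Y_{i+1}$, $\Min$ can ensure that the next move is either a free move into $Y_i$ or a paid move into $W_k$.

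Conversely, take a position outside $Y_n=F_k(Y_n)$ and any strategy of $\Min$. Outside this set, $\Min$ has no good move for $Y_n$, and $\Max$ always has a move that is not good. By choosing such moves, $\Max$ keeps the play outside $Y_n$ as long as the moves are free. If they are all free, the play is not won. Otherwise the first paid move leads outside $W_k$. Some continuation consistent with the strategy is then not won, or has at least $k$ further paid moves. So the position is not in $W_{k+1}$.
\end{proof}

The next statement is the core of the proof, and the only one that depends on the number of clocks. It does not require the game to be almost non-Zeno.

\begin{theorem}\label{thm:stop}
In a two-clock game, if $W_k$ is semilinear, then $Y_{n+1}=Y_n$ for some $n$.
\end{theorem}

We prove it in Sections~\ref{sec:simple} and~\ref{sec:stop}. First we derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
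The relations ``free move'' and ``paid move'' on positions are semilinear. So if $W_k$ is a given semilinear set, we can compute $Y_0,Y_1,\dots$ until two consecutive sets agree. This happens by Theorem~\ref{thm:stop}, and the result is $W_{k+1}$ by Lemma~\ref{lem:fix}. Thus every $W_k$ is semilinear and computable.

Let $c$ be the threshold, and let $H$ be the set of positions with budget at most $c+1$. By Lemma~\ref{lem:paid}, $W_k\cap H=W\cap H$ for all large $k$. We compute $W_0,W_1,\dots$ until $W_{k+1}\cap H=W_k\cap H$, which must therefore occur. Weights are non-negative, so no move leaves $H$. Hence the iteration above determines $W_{j+1}\cap H$ from $W_j\cap H$ by a rule that does not depend on $j$. The sequence $W_j\cap H$ is thus constant from $j=k$ on, and we have computed $W\cap H$.

By~\eqref{eq:value}, $\Val(\ell,\nu)\le c$ if and only if $(\ell,\nu,b)\in W\cap H$ for all $b\in(c,c+1]$. This is an inclusion between semilinear sets, so it is decidable.
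\end{proof}

\begin{remark}
The Existence Problem asks whether $(\ell,\nu,c)\in W\cap H$, so it is decidable too. Also, the almost non-Zeno condition is needed only on the location--region pairs reachable from the initial configuration: one simply restricts $H$ to those pairs.
\end{remark}

\section{Simple Sets of Valuations}\label{sec:simple}

From now on, fix $k$ with $W_k$ semilinear, and fix a budget $b$. In this section we describe a finite family of sets of valuations, whose size is bounded independently of $b$.

For $\ell\notin G$, let $P(\ell)$ be the set of valuations $\nu$ such that some paid move from $(\ell,\nu,b)$ favours the owner of $\ell$. This means that the move leads into $W_k$ if $\ell\in L_\Min$, and outside $W_k$ if $\ell\in L_\Max$. For $\ell\in G$, let $P(\ell)$ contain all valuations if $b\ge0$, and none otherwise. These sets have two properties.
\begin{itemize}
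\item[(P1)] The condition $\nu\in P(\ell)$ is semilinear in $(\nu,b)$.
\item[(P2)] Membership in $P(\ell)$ is unchanged when the value of a clock is changed within $(M,\infty)$.
\end{itemize}
The first holds because $W_k$ is semilinear. For the second, such a change preserves the possible sequences of delays and transitions, their weights, and which of their moves are paid.

\paragraph*{Fibres and shadows.}
Time preserves the difference $x-y$. For a box $Q$ and $\delta\in\R$, the \textbf{fibre} $Q_\delta$ is the set of points of $Q$ with $x-y=\delta$, ordered by the passage of time. A fibre of a thin box has at most one point. For a set $S$ of valuations, put
\[
\past S=\{\nu:\nu+d\in S\text{ for some }d\ge0\},\qquad \sh_Q(S)=Q\cap\past(Q\cap S).
\]
We call $\sh_Q(S)$ the \textbf{shadow} of $S$ in $Q$ (see Figure~\ref{fig:shadow}). For $U\subseteq Q$, put
\[
\meet_Q(U)=\{\delta:Q_\delta\cap U\ne\emptyset\},\qquad \full_Q(U)=\{\delta:Q_\delta\subseteq U\}.
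\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.8]
\fill[gray!25] (0,0)--(.7,0)--(.7,1)--(.45,1)--(0,.55)--cycle;
\fill[gray!60] (.45,0) rectangle (.7,1);
\draw (0,0) rectangle (1,1);
\draw[->] (.08,.25)--(.33,.5);
\node[below] at (.575,0) {$I$};
\begin{scope}[xshift=1.6cm]
\fill[gray!25] (0,.55)--(.45,1)--(0,1)--cycle;
\fill[gray!25] (0,0)--(1,0)--(1,1)--(.7,1)--(0,.3)--cycle;
\draw[dashed] (0,.55)--(.45,1) (.7,0)--(.7,1);
\draw (0,0) rectangle (1,1);
\end{scope}
\end{tikzpicture}
\caption{Left: the shadow $U$ (both shades) of $\{x\in I\}$ in an open box $Q$; the arrow shows the direction of time. Right: the shadow of $Q\setminus U$ is a union of whole fibres.}
\label{fig:shadow}
\end{figure}

A \textbf{grid} is a finite set $A\subseteq[-M,M]$ that contains $0$, satisfies $A=-A$, and contains every integer translate of its points that lies in $[-M,M]$. Its \textbf{cells} are the singletons $\{a\}$ with $a\in A$ and the connected components of $\R\setminus A$.

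\begin{definition}[Simple sets]
Given a grid, the \textbf{generators} are the sets $P(\ell)$ for $\ell\in L$, and the sets $\{x\in I\}$, $\{y\in I\}$ and $\{x-y\in I\}$ for cells $I$. A subset of a box $Q$ is \textbf{simple} if it is the shadow in $Q$ of a (possibly empty) union of generators.
\end{definition}

\begin{observation}\label{obs}
The following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] The map $\sh_Q$ is idempotent and commutes with unions. So a simple set is its own shadow, and a union of simple subsets of $Q$ is simple.
\item[(b)] A shadow in $Q$ intersects each fibre $Q_\delta$ in an initial segment.
\item[(c)] If $D$ is a union of cells, then $\bigcup_{\delta\in D}Q_\delta$ is simple. In particular, $\emptyset$ and $Q$ are simple.
\end{itemize}
\end{observation}

\begin{lemma}\label{lem:grid}
There is a grid, of size bounded independently of $b$, such that $\meet_Q(U)$ and $\full_Q(U)$ are unions of cells for every box $Q$ and every simple $U\subseteq Q$.
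\end{lemma}

\begin{proof}
We choose the grid to suit the sets $U=\sh_Q(P(\ell))$. By (P1), the conditions $\delta\in\meet_Q(U)$ and $\delta\in\full_Q(U)$ are semilinear in $(\delta,b)$. Let $m$ be the total number of inequalities that describe them, over all $\ell$ and $Q$. For fixed $b$, each inequality changes its truth value at no more than one point $\delta$. Collect these points and $0$, and let $A$ be the set of all integer translates of them and of their negatives that lie in $[-M,M]$. This is a grid with at most $2(m+1)(2M+1)$ points.

The conditions are constant on each bounded cell by construction. They are constant on $(M,\infty)$ by (P2), since the diagonals $x-y=\delta>M$ are horizontal translates of one another inside $\{x>M\}$. The cell $(-\infty,-M)$ is symmetric.

Next we check the shadows of the other generators. Write $Q=J\times J'$. The fibre $Q_\delta$ is non-empty exactly when $\delta$ lies in the interval $J-J'$, whose finite endpoints are integers in $[-M,M]$. This interval is a union of cells, which settles the empty set and the shadows of the sets $\{x-y\in I\}$.

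Consider $\{x\in I\}$, where we may assume $I\subseteq[0,\infty)$. Projecting on $x$ identifies $Q_\delta$ with the interval $J\cap(J'+\delta)$. Whether the shadow meets or contains this fibre depends only on how the endpoints of $J'+\delta$ compare with those of $I$ and $J$. The finite ones among the former are numbers $\delta+j$ with $j\in\{0,\dots,M\}$, and among the latter they are points $a\in A\cap[0,M]$. Since $a-j\in A$, the comparison of $\delta+j$ with $a$ has the same outcome throughout each cell. The case of $\{y\in I\}$ is symmetric, because $A=-A$.

Finally, a non-empty simple set is a finite union of shadows of generators. On each fibre these shadows are initial segments, hence nested. So their union meets, or contains, the fibre if and only if one of them does.
\end{proof}

\section{Termination of the Iteration in Two-Clock Games}\label{sec:stop}

Fix the grid given by Lemma~\ref{lem:grid}. To treat the two players together, we look at the slice of $Y_n$ at budget $b$ from the side of the player who moves:
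\[
U_n(\ell)=
\begin{cases}
\{\nu:(\ell,\nu,b)\in Y_n\}&\text{if }\ell\in L_\Min,\\
\{\nu:(\ell,\nu,b)\notin Y_n\}&\text{if }\ell\in L_\Max.
\end{cases}
\]
Let $V_n(\ell,\ell')$ be $U_n(\ell')$ if $\ell$ and $\ell'$ have the same owner, and the complement of $U_n(\ell')$ otherwise. Free moves preserve the budget, so the definition of $F_k$ gives
\begin{equation}\label{eq:rec}
U_{n+1}(\ell)=P(\ell)\cup\{\nu:\text{some free move }(\ell,\nu)\to(\ell',\nu')\text{ has }\nu'\in V_n(\ell,\ell')\}.
\end{equation}

\begin{lemma}\label{lem:invariant}
For every $n$ and every cold pair $(\ell,Q)$, the set $U_n(\ell)\cap Q$ is simple.
\end{lemma}

\begin{proof}
We use induction on $n$. The set $U_0(\ell)\cap Q$ is $\emptyset$ or $Q$. Assume the claim for $n$, and fix a cold pair $(\ell,Q)$. We write $U_{n+1}(\ell)\cap Q$ as a union of simple sets, following~\eqref{eq:rec}.

\emph{Paid moves.} The set $P(\ell)\cap Q$ equals $\sh_Q(P(\ell))$, so it is simple. This is clear if $Q$ is thin or $\ell\in G$. Otherwise $w(\ell)=0$, and by waiting longer, a paid move from $\nu+d$ becomes a paid move from $\nu$ with the same weight and target.

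\emph{Free moves.} Group the moves from $\{\ell\}\times Q$ according to their transition $t:\ell\xrightarrow{C,X}\ell'$ and the box $Q'\subseteq C$ in which it is fired. In each group, all moves are free or none is. Indeed, $t$ and $Q'$ determine the location and box of the target. The delay affects the weight only if $w(\ell)>0$; in that case $Q$ is thin, and the delay is zero exactly when $Q'=Q$.

A non-empty group of free moves contributes to $U_{n+1}(\ell)\cap Q$ the set
\[
Q\cap\past S,\qquad\text{where}\quad S=\{\mu\in Q':\mu[X:=0]\in V_n(\ell,\ell')\}.
\]
We first show that $\sh_{Q'}(S)$ is simple.
\begin{description}
\item[Case 1: $X\ne\emptyset$.] If both clocks are reset, $S$ is $\emptyset$ or $Q'$. Suppose $X=\{y\}$. Each point $(u,0)$ is the whole fibre, with $\delta=u$, of a thin box, and thin boxes are always cold. By the induction hypothesis and Lemma~\ref{lem:grid}, the set $\{u\ge0:(u,0)\in U_n(\ell')\}$ is a union of cells. So is its complement in $[0,\infty)$. Hence $S$ is the intersection of $Q'$ with a union of generators $\{x\in I\}$, and its shadow is simple. The case $X=\{x\}$ is symmetric.
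\end{description}
If $X=\emptyset$, the target pair $(\ell',Q')$ is cold because the moves are free. So $U=U_n(\ell')\cap Q'$ is simple by the induction hypothesis.
\begin{description}
\item[Case 2: $X=\emptyset$, and $\ell,\ell'$ have the same owner.] Then $S=U$, which is simple and is its own shadow.
\item[Case 3: $X=\emptyset$, and $\ell,\ell'$ have different owners.] Then $S=Q'\setminus U$. By Observation~\ref{obs}(b), $S$ intersects each fibre in a final segment, so its shadow contains every fibre that it meets. Thus $\sh_{Q'}(S)$ is the union of the fibres $Q'_\delta$ with $\delta\notin\full_{Q'}(U)$. This set is simple by Lemma~\ref{lem:grid} and Observation~\ref{obs}(c).
\end{description}

It remains to pass from $Q'$ to $Q$. If $Q=Q'$, then $Q\cap\past S=\sh_{Q'}(S)$ and we are done. Otherwise, since some delay leads from $Q$ to $Q'$, one factor of $Q$ lies strictly below the corresponding factor of $Q'$. So for every $\delta$, all of $Q_\delta$ precedes all of $Q'_\delta$. Hence $Q\cap\past S$ is the union of the fibres $Q_\delta$ with
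\[
\delta\in\meet_{Q'}(S)=\meet_{Q'}(\sh_{Q'}(S)).
\]
It is simple, again by Lemma~\ref{lem:grid} and Observation~\ref{obs}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
Let $n\ge1$. No free move starts in a hot pair $(\ell,Q)$, so for such a pair $U_n(\ell)\cap Q=P(\ell)\cap Q$ does not depend on $n$. For a cold pair, $U_n(\ell)\cap Q$ is simple by Lemma~\ref{lem:invariant}, and Lemma~\ref{lem:grid} bounds the number of generators independently of $b$. So there is an integer $N$, independent of $b$, such that the slices of $Y_1,Y_2,\dots$ at budget $b$ take at most $N$ distinct values.

These slices increase with $n$, so two consecutive ones among the first $N+1$ coincide. By~\eqref{eq:rec}, the slices are constant from then on. Thus $Y_N$ and $Y_{N+1}$ have the same slice at every budget $b$, that is, $Y_{N+1}=Y_N$.
\end{proof}

\end{document}
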